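\documentclass[12pt]{article}
\title{Definable valuation rings on unstable dp-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
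\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}[1][\proofname]{\proof[#1]}{\endproof}

\begin{document}
\maketitle

\begin{abstract}
  Johnson showed that an unstable dp-finite field, possibly with extra
  structure, carries a definable V-topology.  We show that the
  valuation or absolute value behind this topology can itself be taken
  to be definable: the field defines a non-trivial valuation ring, or a
  real closed subfield of index at most two.  For example, every
  unstable dp-minimal expansion of an algebraically closed field is an
  expansion of a model of ACVF.

  We also sharpen Johnson's theorem that the canonical topology has
  weight at most $\dpr(K)$.  Its weight $n$ \emph{divides} $\dpr(K)$.
  Moreover, whenever a non-trivial valuation ring is definable, the
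  canonical topology is induced by a definable $W_n$-ring.
\end{abstract}

\section{Introduction}

Throughout, fields may carry extra structure, and ``definable'' allows
parameters.  Our starting point is the main theorem of \cite{J5},
together with its sequel \cite{J6}.
\begin{fact}[Johnson]\label{vtop:fact}
  An unstable dp-finite field has a definable V-topology
  (\cite{J5}, Theorem~1.4), and only one \cite{J6}.
\end{fact}
\begin{fact}[\cite{J6}, Theorems~1.1 and 1.2]\label{shelah:fact}
  Dp-finite valued fields are henselian.  An infinite dp-finite field
  which is neither algebraically closed nor real closed has a
  definable non-trivial valuation ring.
\end{fact}
Every V-topology comes from a valuation or an absolute value
\cite{KD}, but the construction is not first-order.  From a definable
V-topology one obtains only an \emph{externally} definable valuation
ring, on a saturated model (\cite{HHJ}, Proposition~3.5).
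Fact~\ref{shelah:fact} does better by using the pure field, and so it
says nothing about expansions of algebraically closed fields.  Our
main result covers all expansions.
\begin{theorem}\label{thm1}
  Let $K$ be an unstable dp-finite field.  Then at least one of the
  following holds:
  \begin{enumerate}
  \item $K$ has a definable non-trivial valuation ring.
  \item $K$ is real closed.
  \item $K = F(\sqrt{-1})$ for a definable real closed subfield $F$.
  \end{enumerate}
\end{theorem}
Thus the V-topology of Fact~\ref{vtop:fact} is induced by a definable
henselian valuation, or by a definable absolute value taking values in
a definable real closed subfield.  The examples ACVF, $\Rr$, and
$(\Cc,\Rr)$ show that no case can be dropped.  Each case implies
instability, so the theorem characterizes instability among dp-finite
fields.  The new content is the algebraically closed case, which we
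have not found in the literature even for dp-rank 1.
\begin{corollary}\label{cor1}
  Let $K$ be an unstable dp-finite expansion of an algebraically
  closed field.  If $K$ has positive characteristic, or if $\dpr(K)$
  is odd, then $K$ has a definable non-trivial valuation ring.
\end{corollary}

Johnson obtains Fact~\ref{vtop:fact} from the \emph{canonical
  topology}.  He proves that its weight is at most $\dpr(K)$, and that
on a saturated model it is induced by an externally definable ring
(\cite{J5}, Theorem~6.3 and Proposition~4.11; see \cite{Jtr} for
related results on NIP fields).  We improve both statements.
\begin{theorem}\label{thm2}
  Let $K$ be an unstable dp-finite field, and let $n$ be the weight of
  its canonical topology.
  \begin{enumerate}
  \item\label{t2a} If $K$ has a definable non-trivial valuation ring,
    then the canonical topology is induced by a definable $W_n$-ring
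    on $K$.
  \item\label{t2b} In all cases, $n$ divides $\dpr(K)$.
  \end{enumerate}
\end{theorem}
Theorem~\ref{thm2} concerns characteristic 0, where $n = 2$ occurs
\cite{J4}.  In positive characteristic one always has $n = 1$, by work
of Yang reported in \cite{Soto}.

The proof of Theorem~\ref{thm1} has two halves.  In \S\ref{sec:val} we
descend through the $\vee$-definable valuation rings of a monster
model.  Either a definable valuation ring appears, or the descent
stops at a ring with archimedean residue field $\Cc$.  In
\S\ref{sec:arch} we treat the second case.  By NIP, part of the
boundary of a definable open set looks like a straight line at some
infinitesimal scale.  The translations which push this part inward
form a monoid, and the scalars preserving the monoid generate the real
closed subfield.  Theorem~\ref{thm2} is proved in \S\ref{sec:can}.

Several ideas are borrowed.  Lemma~\ref{uniform:lem} is a uniform
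version of the usual argument bounding the breadth of a dp-finite ring
(compare \cite{Jdom}, \S5).  The absolute value in
Proposition~\ref{descent:prop} is built by the classical method of
\cite{KD}.  The blow-ups in \S\ref{sec:flat} imitate the weak tangents
of geometric measure theory.  The passage from a semiring of scalars
to a field was suggested by Kuhn's theorem on $t$-convex functions
\cite{Kuhn}.

\subsection{Review of weight and dp-rank}
We follow \cite{PZ,J5} for topological fields.  A set $W \subseteq K$
is a \emph{$W_n$-set} if among any $x_0,\ldots,x_n \in K$ there is one
with $x_i \in \sum_{j \ne i} W x_j$.  A \emph{$W_n$-ring} on $K$ is a
subring with fraction field $K$ which is a $W_n$-set.  The
\emph{weight} of a locally bounded ring topology is the least $n$ such
that some bounded neighborhood of 0 is a $W_n$-set.  Elements are
\emph{independent} over a ring $R$ if none lies in the $R$-span of the
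others.  For an additive subgroup $I \subseteq K$, we write $(I:I)$
for the ring $\{x \in K : xI \subseteq I\}$.

In the canonical topology, the sets $X - X$ with $X$ definable of full
dp-rank form a neighborhood basis of 0.  This topology has a definable
bounded neighborhood of 0 (\cite{J5}, Theorem~6.3).  The same formula
works in every elementary extension, since full dp-rank is definable
in families \cite{J2}.

An \emph{inp-pattern} of depth $r$ consists of $r$ infinite rows of
uniformly definable sets, each row $k$-inconsistent for some $k$, such
that any choice of one set from each row has non-empty intersection.
We use the following standard facts about NIP structures; see
\cite{Adler,KOU,OU,Simon}.
\begin{itemize}
\item An interpretable set has dp-rank at least $r$ if and only if it
  carries an inp-pattern of depth $r$.
\item Dp-rank is additive on products and subadditive on fibrations.
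  It does not increase under definable surjections, and it is
  preserved by those with finite fibers.
\item A directed union or intersection of sets from one definable
  family is externally definable.  Naming all externally definable
  sets (the \emph{Shelah expansion}) does not change the dp-rank.
\end{itemize}
From now on, $\Kk$ is a monster model of an unstable dp-finite field,
and $d = \dpr(\Kk)$.  Type-definable and $\vee$-definable sets are
defined over small sets.

\section{Valuation rings on monster models}\label{sec:val}

\subsection{$\vee$-definable valuation rings}
Let $\Oo$ be a $\vee$-definable valuation ring with maximal ideal
$\mm$.  By compactness, $\Oo$ contains a definable $W_1$-set $B$ with
$0,1 \in B$.  Each $x \ne 0$ satisfies $x \in B$ or $1/x \in B$, and
so $\mm \subseteq B$.

\begin{lemma}\label{chain:lem}
  If $\Oo$ is not definable, then each definable $X \subseteq \Oo$ is
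  contained in $cB$ for some $c \in \Oo$.  Any two $\vee$-definable
  valuation rings on $\Kk$ are comparable.
\end{lemma}
\begin{proof}
  We may assume $0 \in X$.  Choose $c \in \Oo \setminus X \cdot B$.
  For non-zero $x \in X$ we have $c/x \notin B$, so $x/c \in B$.  This
  proves the first statement.  It follows that every $\vee$-definable
  valuation ring is definable in the Shelah expansion.  Two
  incomparable ones would induce independent non-trivial valuations on
  the residue field of their join.  That field is dp-finite, and this
  contradicts the uniqueness in Fact~\ref{vtop:fact}.
\end{proof}

For $W \subseteq \Kk$, let $W^{[m]}$ be the set of roots of monic
polynomials of degree at most $m$ whose coefficients are sums of at
most $m$ terms $\pm w_1 \cdots w_j$, with $0 \le j \le m$ and $w_i \in
W$.  Then $\widetilde{W} = \bigcup_m W^{[m]}$ is the integral closure
in $\Kk$ of the ring generated by $W$.

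\begin{lemma}\label{closure:lem}
  If $W$ is a $\vee$-definable $W_n$-set, then $\widetilde{W}$ is a
  $\vee$-definable valuation ring.
\end{lemma}
\begin{proof}
  The field generated by $W$ has index at most $n$, so
  $\Frac(\widetilde{W}) = \Kk$.  Thus $\widetilde{W}$ is an integrally
  closed $\vee$-definable $W_n$-ring.  By Propositions~2.12 and 4.8 in
  \cite{J5}, it is a finite intersection of valuation rings, and its
  localizations at maximal ideals are $\vee$-definable.  These
  localizations are valuation rings with intersection $\widetilde{W}$,
  and they are comparable by Lemma~\ref{chain:lem}.
\end{proof}

\begin{definition}
  For a formula $\phi(x;y)$, let $\Oo_\phi$ be the intersection of the
  rings $\widetilde{W}$, where $W$ ranges over the $W_d$-sets of the
  form $\phi(\Kk;b)$.  (The empty intersection is $\Kk$.)
\end{definition}
Being the intersection of a chain, $\Oo_\phi$ is a valuation ring.
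The relevant $b$ form a definable set, so by compactness
\begin{equation}\label{eq:unif}
  x \in \Oo_\phi \iff \text{there is $m$ such that $x \in W^{[m]}$ for
    all these $W$.}
\end{equation}
Hence $\Oo_\phi$ is $\vee$-definable.  Every $\vee$-definable
valuation ring contains some $\Oo_\phi$, because it contains a
definable $W_d$-set.  Some $\Oo_\phi$ is non-trivial, by
Fact~\ref{vtop:fact} and Proposition~4.11 in \cite{J5}.

The next lemma supplies definable families of $W_d$-sets.
\begin{lemma}\label{uniform:lem}
  Let $X \subseteq \Kk$ be infinite and definable.  There is $N$ such
  that for every $A \subseteq X$ of size $N$, the following is a
  $W_d$-set:
  \[ W_A = \left\{ \frac{x - x'}{a - a'} : x, x' \in X, ~ a, a' \in A,
  ~ a \ne a' \right\}. \]
\end{lemma}
\begin{proof}
  Given $t_0,\ldots,t_d \in \Kk$ and $a \in X$, put $Z_i(a) = t_i a +
  \sum_{j \ne i} t_j X$.  For any $a_0,\ldots,a_d \in X$, the sum
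  $\sum_i t_i a_i$ belongs to $\bigcap_i Z_i(a_i)$.  There is no
  inp-pattern of depth $d+1$.  By compactness there is $N$ such that,
  for all $t_0,\ldots,t_d$ and all $A$ of size $N$, we have $Z_i(a)
  \cap Z_i(a') \ne \emptyset$ for some $i$ and some distinct $a, a'
  \in A$.  Then $(a - a') t_i \in \sum_{j \ne i} (X - X) t_j$.
\end{proof}

\subsection{Type-definable valuation rings}
\begin{proposition}\label{typedef:prop}
  Suppose $\Kk$ is algebraically closed.  Let $\Oo$ be a non-trivial
  type-definable valuation ring which contains no $\Oo_\phi$.  Then
  some non-trivial coarsening of $\Oo$ is definable.
\end{proposition}
\begin{proof}
  Write the valuation multiplicatively as $|\cdot|$.  The maximal
  ideal $\mm$ is $\vee$-definable, and $\Oo \subseteq a\mm$ when $a
  \notin \Oo$.  By compactness,
  \begin{equation}\label{eq:between}
    \text{for each $a \notin \Oo$ there is a definable set between
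      $\Oo$ and $a\Oo$.}
  \end{equation}
  The residue field is infinite and $\Oo^\times$ is type-definable, so
  the residue field is not small.

  Fix $a \notin \Oo$ and a definable $Y$ with $\Oo \subseteq Y
  \subseteq a\Oo$.  Call a set \emph{$c$-wide} if it contains
  infinitely many points at pairwise distance at least $|c|$.  Let
  \[ I = \{c \in \Kk : Y \text{ is $c$-wide}\}. \]
  This is an $\Oo$-module with $\Oo \subseteq I \subseteq a\Oo$.  It
  is type-definable, since $c \in I$ means that there are distinct
  $y_0,y_1,\ldots \in Y$ with $c/(y_i - y_j) \in \Oo$ for $i \ne j$.
  \begin{claim}
    $Y$ meets only finitely many cosets of $I$.
  \end{claim}
  \begin{claimproof}
    First, the number of cosets is small.  Otherwise there is a
    sequence $(y_i)_{i \in \Zz}$ in $Y$, indiscernible over all the
    parameters, whose terms lie in distinct cosets.  If $|y_0 - y_1|
    \le |y_2 - y_3|$, then the $y_i$ with $i > 1$ are at pairwise
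    distance at least $|y_0 - y_1|$.  If not, the $y_i$ with $i < 0$
    are.  In both cases $y_0 - y_1 \in I$, a contradiction.

    So the image $E$ of $Y - Y$ in $\Kk/I$ is small.  For $u, w \in
    \Kk/I$ with $u \ne 0$, all solutions $t \in \Oo$ of $tu = w$ have
    the same residue.  We can therefore choose $t_0,\ldots,t_d \in
    \Oo$ successively so that $t_i u \notin \sum_{j < i} t_j E$ for
    all non-zero $u \in E$.  Then a relation $\sum_i t_i u_i = 0$ with
    $u_i \in E$ forces every $u_i$ to vanish.  Consequently the sets
    $t_i y + \sum_{j \ne i} t_j Y$ and $t_i y' + \sum_{j \ne i} t_j Y$
    are disjoint whenever $y, y' \in Y$ lie in different cosets.
    Infinitely many cosets would thus give an inp-pattern of depth
    $d+1$.
  \end{claimproof}
  The cosets cut $Y$ into finitely many type-definable pieces, and
  these must be definable.  For each $c \in I$, some piece is
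  $c$-wide.  Since the values $|c|$ are linearly ordered, a single
  piece works for all $c$.  Translating it, we get a definable set $X
  \subseteq I$ which is $c$-wide for every $c \in I$.  In particular
  $I = (X - X) \cdot \Oo$.

  The ring $(I:I)$ lies between $\Oo$ and $a\Oo$, so it is a
  non-trivial coarsening of $\Oo$.
  \begin{claim}
    $(I:I) \ne \Oo$.
  \end{claim}
  \begin{claimproof}
    Suppose $(I:I) = \Oo$.  Apply Lemma~\ref{uniform:lem} to $X$, and
    let $\phi$ define the sets $W_A$ uniformly.  By hypothesis there
    is $x \in \Oo_\phi \setminus \Oo$.  By (\ref{eq:unif}) there is
    $m$ with $x \in W_A^{[m]}$ for all $A$.  Take $z$ with $z^{m+1} =
    x$.  Then $z \notin (I:I)$, so $zc \notin I$ for some $c \in I$,
    and hence $I \subseteq zc\Oo$.  Choose $A \subseteq X$ with
    pairwise distances at least $|c|$.  Then $W_A \subseteq z\Oo$, so
    $W_A^{[m]} \subseteq z^m \Oo$.  But $x \notin z^m\Oo$.
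  \end{claimproof}
  By (\ref{eq:between}) there is now a definable $Y'$ with $\Oo
  \subseteq Y' \subseteq (I:I)$.  Then $I = (X - X) \cdot Y'$.  So $I$
  is definable, and so is $(I:I)$.
\end{proof}

\subsection{The bottom of the chain}
\begin{proposition}\label{descent:prop}
  Suppose $\Kk$ is algebraically closed and has no definable
  non-trivial valuation ring.  Then there are a valuation ring
  $(\Oo,\mm)$ on $\Kk$, a ring homomorphism $\st : \Oo \to \Cc$ with
  kernel $\mm$, a definable set $B$, and an integer $\rho \ge 1$ such
  that
  \begin{equation}\label{eq:ball}
    \{x \in \Oo : |\st x| \le 1\} \subseteq B \subseteq \{x \in \Oo :
    |\st x| \le \rho\}.
  \end{equation}
\end{proposition}
\begin{proof}
  Suppose first that the small chain of rings $\Oo_\phi$ has no least
  member.  If $\Oo_\psi \subsetneq \Oo_\phi$, take $c \in \Oo_\phi
  \setminus \Oo_\psi$ and a definable $W_1$-set $B$ with $0 \in B
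  \subseteq \Oo_\psi$.  Then $\Oo_\psi \subseteq cB \subseteq
  \Oo_\phi$.  Therefore $\bigcap_\phi \Oo_\phi$ is a non-trivial
  type-definable valuation ring.  It contains no $\Oo_\phi$, which
  contradicts Proposition~\ref{typedef:prop}.

  So there is a least $\vee$-definable valuation ring $\Oo$.  It is
  non-trivial, hence not definable.  Take a definable $W_1$-set $B
  \subseteq \Oo$ containing 0 and 1.  By Lemma~\ref{chain:lem} there
  is $c \in \Oo$ with $(B \cdot B) \cup (B - B) \subseteq cB$.  Then
  $c$ is a unit and $B \subseteq cB$.  The union $\bigcup_m c^m B$ is
  a $\vee$-definable valuation ring, so it equals $\Oo$.

  For $x \in \Oo^\times$, let $m(x)$ be the least integer $m$ with $x
  \in c^m B$.  It exists: if $x \in c^{-j}B$ for all $j$, and $1/x \in
  c^r B$, then $c^j B \subseteq c^{r+2}B$ for all $j$, which would
  make $\Oo$ definable.  We have
  \[ m(xy) \le m(x) + m(y) + 1 \quad \text{and} \quad m(1/x) \le 1 -
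  m(x), \]
  the latter because $c^{1-m(x)} x \notin B$.  Together these give
  $|m(xy) - m(x) - m(y)| \le 2$.  Hence $\ell(x) = \lim_{j \to \infty}
  m(x^j)/j$ is a homomorphism $\Oo^\times \to \Rr$ with $|\ell - m|
  \le 2$ and $\ell(c) = 1$.  It is bounded above on the group $1 +
  \mm$, so it factors through the residue field $k$.  If $\ell(x) \le
  0$, then $x \in c^2 B$ and $1 - x \in c^3 B$.  So the multiplicative
  function $\|x\| = 2^{\ell(x)/5}$ on $k$, with $\|0\| = 0$, satisfies
  $\|1 + x\| \le 2$ whenever $\|x\| \le 1$.  By Artin's criterion it
  is an absolute value.

  Suppose this absolute value is non-archimedean.  The preimage of its
  valuation ring is then
  \[ \{x \in \Kk : x^j \in c^2 B \text{ for all } j \ge 1\}. \]
  This is a type-definable valuation ring strictly smaller than $\Oo$,
  which again contradicts Proposition~\ref{typedef:prop}.  So
  $\|\cdot\|$ is archimedean.  By Ostrowski's theorem, $k$ embeds into
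  $\Cc$ in such a way that $\|\cdot\|$ is a positive power of the
  usual absolute value.  This defines $\st$.  Since $|\ell - m| \le 2$
  and $\mm \subseteq B$, a large integer multiple of $B$ satisfies
  (\ref{eq:ball}) for some $\rho$.
\end{proof}

\section{The archimedean case}\label{sec:arch}
The following is in force throughout \S\ref{sec:arch}.
\begin{assumption}\label{arch:ass}
  $\Kk$ is algebraically closed and has no definable non-trivial
  valuation ring, and $\Oo, \mm, \st, B, \rho$ are as in
  Proposition~\ref{descent:prop}.
\end{assumption}
Of the model-theoretic hypotheses on $\Kk$, we will need only NIP.
Write $\ii = \sqrt{-1}$, and identify $\Qq(\ii) \subseteq \Oo$ with
its image in $\Cc$.  We give $\Kk$ the valuation topology of $\Oo$,
which has the definable neighborhood basis $\{cB : c \ne 0\}$.  Note
that $\mm = \bigcap_{N \ge 1} N^{-1}B$.  By saturation, $\st(X \cap
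\Oo)$ is closed in $\Cc$ for every definable $X$.  In particular $\st$
is surjective.

\subsection{Connectedness}
Say that a set $Y$ is \emph{constant} on $W$ if $W \subseteq Y$ or $W
\cap Y = \emptyset$.
\begin{lemma}\label{conn:lem}
  Let $\Omega \subseteq \Cc$ be open and connected, and let $W =
  \st^{-1}(\Omega)$.  Let $Y$ be definable and $\delta_0 \ne 0$.  If
  $Y$ is constant on $x + \delta_0\Oo$ for every $x \in W$, then $Y$
  is constant on $W$.
\end{lemma}
\begin{proof}
  Fix $a \in W$ and a definable set $W_1$ with $a + \mm \subseteq W_1
  \subseteq W$.  For $\delta \ne 0$, let $C(\delta)$ be the
  first-order statement
  \[ \text{for all $x$, if } x + \delta B \subseteq W_1 \text{ then $Y$
    is constant on } x + \tfrac{\delta}{2\rho} B. \]
  We claim that $C(\delta/N)$ implies $C(\delta)$ for each integer $N
  \ge 2\rho$.  Suppose $x + \delta B \subseteq W_1$.  If $|\st z| \le
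  1/2$, then $x + \delta z + (\delta/N) B \subseteq W_1$.  By
  $C(\delta/N)$, the set $Y$ does not separate $x + \delta z$ from $x
  + \delta z'$ when $|\st(z' - z)| \le 1/(2\rho N)$.  Any two points
  of the disc of radius $1/2$ are joined by finitely many such steps.
  This proves $C(\delta)$.

  Let $D$ be the definable set of $\delta$ such that $C$ holds on
  $\delta B \setminus \{0\}$.  By the previous paragraph, $\delta \in
  D$ if and only if $C$ holds on $\delta\Oo \setminus \{0\}$.  So $D$
  is an $\Oo$-module, and it contains $\delta_0$.  The definable
  valuation ring $(D:D)$ must be trivial, so $D = \Kk$.  Using
  $C(\delta)$ for $\delta \in \mm$, we see that $Y$ is constant on $a
  + \mm$.

  As $a$ was arbitrary, the closed sets $\st(\Oo \cap Y)$ and
  $\st(\Oo \setminus Y)$ partition $\Omega$.  One of them therefore
  misses $\Omega$.
\end{proof}

\subsection{A flat piece of boundary}\label{sec:flat}
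Fix a small $\aleph_1$-saturated model $M$ over which $B$ is defined.
Let $J = \bigcap_{c \in M^\times} cB$.  This is a non-zero ideal of
$\Oo$, and an $M$-vector space.

\begin{proposition}\label{cone:prop}
  There are an $M$-definable set $Y$, a non-zero $t \in J$, and a real
  $\eta > 0$ such that $0 \in Y$, $1 \notin Y$, and
  \[ (Y \cap \Oo) + tu \subseteq Y \quad \text{for all } u \in \Oo
  \text{ with } |\st u - 1| < \eta. \]
\end{proposition}
\begin{proof}
  Let $Y_0$ be the interior of the closure of $B$, and let $Y_1$ be
  the complement of the closure of $Y_0$.  These are disjoint
  non-empty open sets, and an open set which misses one is contained
  in the other.  Call a set \emph{mixed} if it meets both.  A
  \emph{good ball} is a set $a + cB$ such that $a + \frac{c}{2\rho}B$
  is mixed.  We need two observations.
  \begin{itemize}
  \item Every good ball contains a mixed coset $x + \delta\Oo$.  This
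    follows from Lemma~\ref{conn:lem} for the open unit disc, after an
    affine change of variable.
  \item Every mixed coset of an $\Oo$-module contains a good ball.
    Indeed, if it contains $y_0 \in Y_0$ and $y_1 \in Y_1$, then it
    contains $y_0 + 2\rho(y_1 - y_0)B$.
  \end{itemize}
  Say that $T$ \emph{splits} $W$ if both $W \cap T$ and $W \setminus
  T$ contain good balls.
  \begin{claim}\label{split:claim}
    Let $T = \psi(\Kk;e)$ with $e$ in $\Kk$.  Every good ball $W$ over
    $M$ contains a good ball over $M$ which is not split by $T$.
  \end{claim}
  \begin{claimproof}
    Suppose not, and take finitely many good balls over $M$ inside
    $W$.  The statement that $\psi(\Kk;e)$ splits all of them is
    first-order in $e$.  So it holds for some $e'$ in $M$, and is
    witnessed by twice as many good balls over $M$.  Starting from $W$
    and repeating this $m$ times, we get $m$ instances of $\psi$ all of
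    whose $2^m$ Boolean combinations are non-empty.  This contradicts
    NIP.
  \end{claimproof}
  Fix a non-zero $\varepsilon \in J$.  Consider the countably many
  definable sets
  \[ T_{i,z,q} = \{x : x + \varepsilon z + \varepsilon q B \text{ meets
  } Y_i\} \qquad (i \in \{0,1\},~ z \in \Qq(\ii),~ q \in \Qq_{>0}). \]
  By Claim~\ref{split:claim} there are good balls $W_1 \supseteq W_2
  \supseteq \cdots$ over $M$ such that each $T_{i,z,q}$ fails to split
  some $W_j$.  By the first observation and $\aleph_1$-saturation,
  there are $y_0 \in Y_0(M)$ and $y_1 \in Y_1(M)$ with $y_0 + N(y_1 -
  y_0)B \subseteq W_j$ for all $N$ and $j$.  Apply the map $x \mapsto
  (x - y_0)/(y_1 - y_0)$ to $Y_0$ and $Y_1$, and divide $\varepsilon$
  by $y_1 - y_0$.  We may then assume that
  \[ 0 \in Y_0, \qquad 1 \in Y_1, \qquad \text{and no $T_{i,z,q}$ splits
    $\Oo$.} \]

  The \emph{shape} at $x \in \Oo$ is the pair of closed sets
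  \[ S_i(x) = \st\big(\Oo \cap \varepsilon^{-1}(Y_i - x)\big) \qquad (i
  = 0,1). \]
  They cover $\Cc$, because $Y_0 \cup Y_1$ is dense.  Call $x \in \Oo$
  a \emph{boundary point} if $x + \varepsilon\mm$ is mixed, that is,
  if $0 \in S_0(x) \cap S_1(x)$.  Boundary points exist by
  Lemma~\ref{conn:lem}.
  \begin{claim}
    All boundary points have the same shape.
  \end{claim}
  \begin{claimproof}
    Let $x, x'$ be boundary points and $w \in S_i(x) \setminus
    S_i(x')$.  Choose $z \in \Qq(\ii)$ and $q \in \Qq_{>0}$ such that
    $|z - w| < q$ and the closed disc of radius $\rho q$ about $z$
    misses $S_i(x')$.  Then $T_{i,z,q}$ contains $x + \varepsilon\mm$
    and misses $x' + \varepsilon\mm$.  Both cosets contain good balls,
    so $T_{i,z,q}$ splits $\Oo$, a contradiction.
  \end{claimproof}
  Let $(S_0,S_1)$ be the common shape, and $S = S_0 \cap S_1$.  For $w
  \in \Oo$ we have $S_i(x + \varepsilon w) = S_i(x) - \st w$.  If $x$
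  is a boundary point and $\st w \in S$, then $x + \varepsilon w$ is
  also a boundary point.  It follows that $S$ is a closed subgroup of
  $\Cc$, and that $S_0$ and $S_1$ are $S$-invariant.

  For an arbitrary $x \in \Oo$ there are two possibilities.
  \begin{enumerate}
  \item[(a)] The coset $x + \varepsilon\Oo$ contains a boundary point.
    Then the shape at $x$ is a translate of $(S_0,S_1)$.
  \item[(b)] It contains none.  Then $S_0(x)$ and $S_1(x)$ are
    disjoint, so one is empty and the other is $\Cc$.
  \end{enumerate}
  \begin{claim}
    $S$ is a line, and $S_0, S_1$ are the closed half-planes which it
    bounds.
  \end{claim}
  \begin{claimproof}
    Suppose $S_i = \Cc$ for some $i$.  By (a) and (b), each $S_i(x)$
    is empty or $\Cc$.  So $T_{i,0,1}$ is constant on each coset $x +
    \varepsilon\Oo$ in $\Oo$, and hence on $\Oo$ by
    Lemma~\ref{conn:lem}.  However, $Y_0$ and $Y_1$ are open and
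    $M$-definable, so $\varepsilon B \subseteq Y_0$ and $1 +
    \varepsilon B \subseteq Y_1$.  Thus $T_{i,0,1}$ contains exactly
    one of 0 and 1, a contradiction.

    So $\Cc \setminus S_0$ and $\Cc \setminus S_1$ partition $\Cc
    \setminus S$ into two non-empty $S$-invariant open sets.  In other
    words, removing a point disconnects $\Cc/S$.  This quotient is a
    plane, a cylinder, a torus, a line, a circle, or a point.  Only
    the line has a cut point, and the claim follows.
  \end{claimproof}
  Choose $z \in \Qq(\ii) \setminus S_1$, and $\eta > 0$ such that $zw
  \notin S_1$ whenever $|w - 1| < \eta$.  Put $Y = Y_0$ and $t =
  \varepsilon z$.  Let $x \in Y \cap \Oo$ and $|\st u - 1| < \eta$.
  Since $0 \in S_0(x)$, both (a) and (b) give $\st(zu) \notin S_1(x)$.
  So the open set $x + tu + \varepsilon\mm$ misses $Y_1$, and lies in
  $Y$.
\end{proof}

\subsection{The subfield}
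\begin{proposition}\label{subfield:prop}
  There is a definable subfield of $\Kk$ which does not contain $\ii$.
\end{proposition}
\begin{proof}
  Take $Y, t, \eta$ from Proposition~\ref{cone:prop}.  Let $H = 2B + J
  \subseteq \Oo$, and define
  \[ \Pi = \{s \in J : (Y \cap H) + s \subseteq Y\}, \qquad
  \Lambda = \{\lambda \in M : \lambda \Pi \subseteq \Pi\}. \]
  Since $H + J = H$, the set $\Pi$ is an additive monoid.  So
  $\Lambda$ contains $\Nn$ and is closed under sums and products.  The
  monoid $\Pi$ contains $tu$ whenever $|\st u - 1| < \eta$.  It is not
  a neighborhood of 0.  Otherwise Lemma~\ref{conn:lem}, for the open
  disc of radius 2, would contradict $0 \in Y$ and $1 \notin Y$.
  \begin{claim}
    $\Lambda$ is definable in $M$.
  \end{claim}
  \begin{claimproof}
    Let $\Pi_c = \{s : (Y \cap (2B + cB)) + s \subseteq Y\}$.  The set
    $H$ is the directed intersection of the sets $2B + cB$ for $c \in
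    M^\times$.  By compactness $\Pi = J \cap \bigcup_{c \in M^\times}
    \Pi_c$, and this union is directed.  For $\lambda \in M$ we have
    $\lambda J \subseteq J$.  So by compactness again, $\lambda \in
    \Lambda$ if and only if
    \[ \forall c \in M^\times ~ \exists c', e \in M^\times : \lambda (eB
    \cap \Pi_c) \subseteq \Pi_{c'}. \]
    As $M \preceq \Kk$, this is a first-order condition in $M$.
  \end{claimproof}
  \begin{claim}\label{away:claim}
    If $\lambda, \mu \in \Lambda$ are non-zero and $\lambda/\mu \in
    \Oo$, then $|\st(\lambda/\mu) + 1| \ge \eta$.
  \end{claim}
  \begin{claimproof}
    Suppose not, and put $u = -\lambda/\mu$.  For every $w \in \mm$,
    the monoid $\Pi$ contains $\lambda t + \mu t(u + w) = \mu t w$.
    So $\Pi$ is a neighborhood of 0, a contradiction.
  \end{claimproof}
  In particular, a sum of non-zero elements of $\Lambda$ is non-zero.
  Let $G$ be the multiplicative group of quotients of non-zero
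  elements of $\Lambda$, and let $F$ be the fraction field of the ring
  $\Lambda - \Lambda$.  Both are definable in $M$.  By
  Claim~\ref{away:claim}, $G$ misses $-1 + qB$ for some rational $q >
  0$.  Therefore
  \begin{equation}\label{eq:away}
    G(\Kk) \cap (-1 + \mm) = \emptyset.
  \end{equation}

  It suffices to show $\ii \notin F$.  Suppose otherwise.  Then there
  are $\lambda_1,\ldots,\lambda_4 \in \Lambda$ and $\delta \ne 0$ with
  $\delta = \lambda_1 - \lambda_2$ and $\ii\delta = \lambda_3 -
  \lambda_4$.  Let $\mu = \lambda_1 + \cdots + \lambda_4$.  For
  integers $N \ge 2$, the elements $N\mu$, $N\mu \pm \delta$, and
  $N\mu + \ii\delta$ are non-zero and lie in $\Lambda$.  So with
  $\gamma_N = \delta/(N\mu)$, the group $G$ contains $1 \pm \gamma_N$
  and $1 + \ii\gamma_N$.  We have $\gamma_2 \in \Oo$, since otherwise
  $(1 + \gamma_2)/(1 - \gamma_2)$ would violate (\ref{eq:away}).
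  Hence $\st \gamma_N \to 0$.  By saturation there is a non-zero
  $\gamma \in \mm$ such that $1 + \gamma$ and $1 + \ii\gamma$ lie in
  $G(\Kk)$.

  For $a, b \in \Zz$,
  \[ (1 + \gamma)^a (1 + \ii\gamma)^b \equiv 1 + (a + b\ii)\gamma
  \pmod{\gamma\mm}. \]
  Every complex number is at distance less than 1 from $\Zz[\ii]$.  It
  follows that the definable set $G' = G(\Kk) \cdot (1 + \gamma B)$
  contains $1 + \gamma\Oo$, and so $G' = G(\Kk) \cdot (1 +
  \gamma\Oo)$.  Thus $G'$ is constant on $x + \gamma\Oo$ for every $x
  \in \Oo^\times$.  Lemma~\ref{conn:lem}, with $\Omega = \Cc \setminus
  \{0\}$, gives $-1 \in G'$.  This contradicts (\ref{eq:away}).
\end{proof}

\section{Dp-finite fields}
\begin{proof}[Proof of Theorem~\ref{thm1}]
  By Fact~\ref{shelah:fact} we may assume that $K$ is algebraically
  closed.  For a given formula, it is a first-order condition on the
  parameters to define a non-trivial valuation ring, or a subfield of
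  index 2.  So we may pass to the monster model $\Kk$.  If there is no
  definable non-trivial valuation ring, then
  Assumption~\ref{arch:ass} holds.  So $\Kk$ has characteristic 0, and
  it has a proper definable subfield $F$ by
  Proposition~\ref{subfield:prop}.  If $[\Kk : F] \ge r$, then $F^r$
  embeds definably into $\Kk$, so $r \le d$.  By the Artin--Schreier
  theorem, $F$ is real closed of index 2.
\end{proof}
Corollary~\ref{cor1} follows, since in case (3) the characteristic is
0 and $\dpr(K) = 2\dpr(F)$.

Marker \cite{Marker} showed that every proper semialgebraic expansion
of the complex field defines the reals.  Here is a result in the same
spirit which does not start from a real structure.
\begin{corollary}
  Suppose a dp-finite expansion of $(\Cc,+,\cdot)$ defines a set $X
  \subseteq \Cc$ which is bounded and has non-empty interior in the
  Euclidean topology.  Then it defines $\Rr$.
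\end{corollary}
\begin{proof}
  The dilates of $X - X$ define the Euclidean topology and witness
  instability.  By Fact~\ref{vtop:fact} there is no other definable
  V-topology.  The Euclidean topology is not induced by a valuation
  ring, so case (3) of Theorem~\ref{thm1} holds.  The subfield $F$ is
  closed in the definable V-topology that it determines.  The only
  proper closed subfield of $\Cc$ is $\Rr$.
\end{proof}

\section{The canonical topology}\label{sec:can}
We return to an arbitrary unstable dp-finite $\Kk$.  Topological terms
now refer to the canonical topology, and $n$ denotes its weight.

\subsection{Bounded elements}
Fix a definable bounded neighborhood $U$ of 0 which is a $W_n$-set.
For a small model $M$ defining $U$, put
\[ R = \bigcup_{c \in M^\times} cU, \qquad J = \bigcap_{c \in M^\times}
cU. \]
The union and the intersection are directed, so $R$ and $J$ are
externally definable.  As in Proposition~4.11 of \cite{J5}, $R$ is a
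$W_n$-ring which contains $M$ and induces the topology.  The group $J$
of \emph{$M$-infinitesimals} is an ideal of $R$.  By
Lemma~\ref{closure:lem}, $\widetilde{R}$ is a valuation ring, so $R$
is local.  Let $\pp$ be its maximal ideal, and $k = R/\pp$.  Since the
weight is exactly $n$, there are $R$-independent elements
$x_1,\ldots,x_n \in \Kk$.

\begin{lemma}\label{length:lem}
  The $R$-module $R/J$ has length at most $n$.
\end{lemma}
\begin{proof}
  Suppose $J = I_0 \subsetneq \cdots \subsetneq I_{n+1}$ are ideals of
  $R$, and take $b_j \in I_j \setminus I_{j-1}$.  We choose $y_j = c_j
  b_j$ successively, with $c_j \in M^\times$.  However this is done,
  $y_j \notin I_{j-1} \supseteq \sum_{i < j} U y_i + J$.  By
  compactness, once $y_1,\ldots,y_j$ are chosen, there is an
  $M$-definable neighborhood $V_j$ of 0 with $y_j \notin \sum_{i < j}
  U y_i + V_j$.  Each $Ub_i$ lies in an $M$-definable bounded set.  So
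  we can take the later $c_i$ small enough that $\sum_{i > j} U y_i
  \subseteq V_j$.  Then $y_1,\ldots,y_{n+1}$ show that $U$ is not a
  $W_n$-set.
\end{proof}

\subsection{A definable ring}
\begin{proof}[Proof of Theorem~\ref{thm2}(\ref{t2a})]
  As before, it suffices to work in $\Kk$.  Let $(\Oo,\mm)$ be a
  definable non-trivial valuation ring, and let $M$ define it.  The
  ring $\Oo$ has full dp-rank, so it is a neighborhood of 0.  It does
  not contain $M$, so $\Oo \subseteq \widetilde{R}$ by
  Lemma~\ref{chain:lem}.  Hence $\pp \subseteq \mm$.  Let $S = R \cap
  \Oo$.  This is a $\vee$-definable bounded neighborhood of 0.  It is
  a local ring with maximal ideal $\qq = R \cap \mm$, and $S/\pp$ is a
  valuation ring on $k$.

  We check that $S$ is a $W_n$-ring.  Given $y_0,\ldots,y_n$, let $L =
  \sum_j R y_j$.  The $k$-vector space $L/\pp L$ has dimension at most
  $n$.  Take a linear relation between the $y_j$ in this space, and
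  divide it by a coefficient of least valuation.  This gives $y_i \in
  \sum_{j \ne i} S y_j + \pp L$ for some $i$.  Since $\pp \subseteq
  \qq$, we get $y_i \in \sum_{j \ne i} S y_j$.

  By compactness, $S$ contains a definable $W_n$-set $B$.  Also,
  $\Oo/\mm$ has degree at most $n$ over $S/\qq$.  Lift a basis to $u_1
  = 1, u_2, \ldots, u_r \in \Oo$.  By compactness there is a definable
  $Y \subseteq S$ with $\Oo = \sum_j Y u_j + \mm$.  Then $S = Y +
  \qq$.

  Let $V = \sum_j S x_j$, and take $z \in \qq V$.  If $x_i \in Bz +
  \sum_{j \ne i} B x_j$, then $(1 - q)x_i \in \sum_{j \ne i} S x_j$
  for some $q \in \qq$, contrary to independence.  As $B$ is a
  $W_n$-set, we must have $z \in \sum_j B x_j$.  Therefore
  \[ V = \sum_j Y x_j + \qq V = \sum_j Y x_j + \sum_j B x_j \]
  is definable.  The definable ring $(V:V)$ contains $S$ and lies in
  the bounded set $x_1^{-1}V$.  So it is a $W_n$-ring inducing the
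  canonical topology.
\end{proof}

\subsection{Weight divides dp-rank}
We will show that no dp-rank is lost in passing from $\Kk$ to $R/J$.
An \emph{$m$-grid} in a product is a product of $m$-element subsets of
the factors.  A set is \emph{broad} if it contains an $m$-grid for
every $m$.  The next fact collects what we need about Johnson's
critical coordinate configurations.
\begin{fact}[\cite{J1}, \S3--4; \cite{J2}, Lemma~3.6, Corollary~5.2,
    Theorem~5.9]\label{coord:fact}
  There are infinite definable sets $Q_1,\ldots,Q_l \subseteq \Kk$ with
  $\sum_h \dpr(Q_h) = d$, and a definable subset $P$ of $Q = \prod_h
  Q_h$, with the following properties.
  \begin{enumerate}
  \item The sum map $f : Q \to \Kk$ has finite fibers on $P$, and $Q
    \setminus P$ is not broad.
  \item A definable subset of $Q$ has dp-rank $d$ if and only if it is
    broad.  This condition is definable in families.
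  \item\label{displace} Let $M$ be a small model defining these sets.
    If $X \subseteq \Kk$ is $M$-definable of dp-rank $d$ and $e$ is
    $M$-infinitesimal, then $x + e \in X$ for some $x \in X(M)$.
  \end{enumerate}
\end{fact}
\begin{fact}\label{nip:fact}
  Let $M$ be an NIP structure.
  \begin{enumerate}
  \item\label{honest} (Honest definitions \cite{CS}.)  If $D$ is
    externally definable, then there is a formula $\theta(x;w)$ such
    that each finite subset of $D$ lies in a set $\theta(M;b)
    \subseteq D$ with $b$ in $M$.
  \item\label{vc} (\cite{HP}, Lemma~4.8.)  Given a Keisler measure
    $\mu$ over $M$, a formula $\phi(x;y)$, and a real $\eta > 0$,
    there are finitely many types in the support of $\mu$ whose
    average is within $\eta$ of $\mu$ on every instance of $\phi$.
  \end{enumerate}
\end{fact}

\begin{lemma}\label{row:lem}
  Every infinite definable $X \subseteq \Kk$ has an infinite,
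  uniformly definable family of pairwise disjoint infinite subsets.
\end{lemma}
\begin{proof}
  Suppose $X$ has infinitely many isolated points.  By saturation
  there are an infinite bounded definable $X' \subseteq X$ and a
  neighborhood $V$ of 0 with $(X' - X') \cap V = \{0\}$.  If each of
  $t_0,\ldots,t_d \in \Kk^\times$ is sufficiently small in terms of
  the earlier ones, then $(y_i) \mapsto \sum_i t_i y_i$ is injective
  on $(X')^{d+1}$.  This contradicts $\dpr(\Kk) = d$.  So $X$ has
  distinct non-isolated points $a_0,a_1,\ldots$.  By saturation, the
  sets $X \cap (a_j + cU)$ are pairwise disjoint for some $c \ne 0$.
\end{proof}

\begin{proposition}\label{rank:prop}
  For a suitable small model $M$, we have $\dpr(R/J) \ge d$ in the
  Shelah expansion of $\Kk$.
\end{proposition}
\begin{proof}
  In each $Q_h$ choose an inp-pattern of depth $\dpr(Q_h)$.  When the
  depth is 1, use the row given by Lemma~\ref{row:lem}.  Altogether we
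  get $d$ rows $(Y_{ij})_{j < \omega}$, with $Y_{ij} \subseteq
  Q_{h(i)}$.  Let
  \[ Z_{ij} = f(\{x \in P : x_{h(i)} \in Y_{ij}\}). \]
  The fibers of $f$ on $P$ have bounded size, so there is $r$ such
  that each row $(Z_{ij})_{j < \omega}$ is $r$-inconsistent.

  For $\alpha \in \omega^d$ and $\beta \in \omega^l$, choose
  $a(\alpha,\beta) \in Q$ as follows.  Its $h$th coordinate lies in
  $Y_{i,\alpha(i)}$ for each $i$ with $h(i) = h$, and depends only on
  these $\alpha(i)$ and on $\beta(h)$.  If $\dpr(Q_h) = 1$, it is an
  injective function of $\beta(h)$.  These points have the following
  property.
  \begin{quote}
    $(\ast)$ For each $m$ there is $m'$ such that, if $(\alpha,\beta)$
    ranges over an $m'$-grid in $\omega^{d+l}$ with any one entry
    $\alpha(i)$ held fixed, then the points $a(\alpha,\beta)$ include
    an $m$-grid.
  \end{quote}
  Indeed, if $\dpr(Q_h) = 1$ we can vary $\beta(h)$.  Otherwise some
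  row in $Q_h$ has an index which is free to vary, and each point lies
  in boundedly many sets of that row.

  Let $M$ be a small model containing all these points and defining
  all these sets.  The abelian group $J$ is amenable.  Take an
  invariant finitely additive probability measure on its subsets, and
  regard it as a Keisler measure $\mu$ over $\Kk$.  By
  Fact~\ref{nip:fact}(\ref{vc}), there are $M$-infinitesimals
  $e_1,\ldots,e_N$ in an elementary extension of $\Kk$ such that, for
  all $i, j$ and $x \in \Kk$,
  \[ x + e_1, \ldots, x + e_N \in Z_{ij} \implies \mu(Z_{ij} - x) > 1 -
  1/r. \]
  The sets
  \[ Z'_{ij} = \{x \in \Kk : x + e_1, \ldots, x + e_N \in Z_{ij}\} + J \]
  are $J$-invariant and uniformly definable in the Shelah expansion.
  By invariance of $\mu$, we have $\mu(Z_{ij} - x) > 1 - 1/r$ for all
  $x \in Z'_{ij}$.  Any $r$ sets of measure greater than $1 - 1/r$
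  intersect.  So each row $(Z'_{ij})_{j < \omega}$ is
  $r$-inconsistent.
  \begin{claim}
    There is $m$ such that no $m$-grid is contained in $Q \setminus P$
    or in any of the sets
    \[ D_{ijs} = \{x \in P(M) : f(x) \in Z_{ij} \text{ and } f(x) + e_s
    \notin Z_{ij}\}. \]
  \end{claim}
  \begin{claimproof}
    We know that $Q \setminus P$ is not broad.  The $D_{ijs}$ are
    fibers of finitely many externally definable sets in $M$.  So a
    single formula $\theta$ as in Fact~\ref{nip:fact}(\ref{honest})
    serves for all of them.  Broadness is definable, so by compactness
    there is $m$ such that each subset of $Q$ which is defined by an
    instance of $\theta$ and contains an $m$-grid is broad.

    Suppose $D_{ijs}$ contains an $m$-grid.  Then there is a broad
    $M$-definable $Z \subseteq P$ with $Z(M) \subseteq D_{ijs}$.  The
    set $X = f(Z)$ has dp-rank $d$ and lies in $Z_{ij}$.  Each $x \in
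    X(M)$ comes from a point of $Z(M)$, and so $x + e_s \notin X$.
    This contradicts Fact~\ref{coord:fact}(\ref{displace}).
  \end{claimproof}
  Color $(\alpha,\beta)$ by recording whether $a(\alpha,\beta) \in P$,
  and for which $(i,s)$ we have $a(\alpha,\beta) \in
  D_{i,\alpha(i),s}$.  By the product Ramsey theorem there are
  monochromatic $m'$-grids for every $m'$.  When $m'$ is large,
  $(\ast)$ and the claim show that on such a grid $a(\alpha,\beta)$
  lies in $P$ and in none of the $D_{i,\alpha(i),s}$.  Hence
  \[ f(a(\alpha,\beta)) \in M \cap \bigcap_i Z'_{i,\alpha(i)}. \]
  Since $M \subseteq R$, the sets $(Z'_{ij} \cap R)/J$ give
  arbitrarily wide finite patterns of depth $d$ in $R/J$.  Compactness
  completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(\ref{t2b})]
  Take $M$ as in Proposition~\ref{rank:prop}, and work in the Shelah
  expansion.  By Lemma~\ref{length:lem}, $R/J$ has a composition
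  series of length at most $n$.  Its terms are finitely generated,
  hence definable, and each factor is definably isomorphic to $k$.  So
  \[ d \le \dpr(R/J) \le n \cdot \dpr(k). \]
  On the other hand, let $V = \sum_j R x_j$.  As $R$ is local and the
  $x_j$ are independent, $V/\pp V$ is definably isomorphic to $k^n$.
  So $n \cdot \dpr(k) \le \dpr(V) \le d$.  We conclude that $d = n
  \cdot \dpr(k)$.
\end{proof}

\subsection{A question}
When no non-trivial valuation ring is definable, Theorem~\ref{thm1}
reduces the study of $K$ to that of a real closed field.  We have not
determined the structure induced on that field.
\begin{question}
  Let $F$ be a dp-finite expansion of a real closed field with no
  definable non-trivial valuation ring.  Must $F$ be weakly o-minimal?
\end{question}
By Theorem~\ref{thm1}, a positive answer would imply that every
unstable dp-finite field of dp-rank at least 3 defines a non-trivial
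valuation ring.

\end{document}
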